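\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\link}{\mathrm{link}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\op}{{\langle}}
\newcommand{\cl}{{\rangle}}

\begin{document}

\title[Type-B generalized triangulations and bracket words]
{Type-B generalized triangulations and bracket words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le k<n$, let $\D_{n,k}$ be the simplicial complex of centrally
symmetric sets of diagonals of a $2n$-gon in which no $k+1$ diagonals cross
pairwise. Soll and Welker proved that $\D_{n,k}$ is pure, that each facet has
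$k$ diameters, and that $\D_{n,k}$ is the join of a simplex and a mod $2$
homology sphere $\D^\ast_{n,k}$ of dimension $k(n-k)-1$.

We give a short proof from the definitions, which shows that $\D^\ast_{n,k}$ is
a piecewise linear sphere. Reversing one bracket in a word of brackets defines a
homeomorphism of the cone over $\D^\ast_{n,k}$, and $k$ such homeomorphisms move
the apex to a point whose link is $S^{k-1}\star\D^\ast_{n-1,k}$. The
corresponding type-A theorem is proved by the same argument rather than assumed.
We also give a brief derivation of the relation between $\D_{n,k}$ and
determinantal ideals.
\end{abstract}

\maketitle

\section{Introduction and Basic Definitions}\label{intro}

The associahedron and the cyclohedron record the noncrossing sets of diagonals
of a polygon, the latter under central symmetry. If one forbids only $k+1$
pairwise crossing diagonals, one still obtains spheres. In the centrally
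symmetric case, called type B, this was discovered at the level of homology by
Soll \& Welker \cite{SW} and strengthened by Ceballos, Labb\'e \& Stump
\cite{CLS} by means of Coxeter groups.

In this paper we give a direct proof. A complex is the link of the apex in the
cone over it. We construct homeomorphisms of this cone that move the apex to
another point, where the link is visibly an iterated suspension of the complex
for a smaller polygon.

Section \ref{typea} introduces the type-A complex. In Section \ref{typeb} we
state the results and compare the proof with earlier ones. Section
\ref{construction} constructs the homeomorphisms and Section \ref{induction}
carries out the induction; these two sections are the whole proof of the main
theorem. Section \ref{minors} is independent of them and treats the minors of a
generic matrix.

We write $\Delta\star\Sigma$ for the join of two simplicial complexes, and
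$$\link_\Delta(\sigma):=\{\tau\mid\tau\cap\sigma=\emptyset,\
\tau\cup\sigma\in\Delta\}$$
for the link of a face. The sign $\cong$ stands for piecewise linear (PL)
homeomorphism. A PL $d$-sphere is a complex PL homeomorphic to the boundary $S^d$
of a $(d+1)$-simplex; in particular $S^{-1}=\{\emptyset\}$. The cone over a
complex $\Delta$ on a finite set $V$ is
$$C(\Delta):=\{x\in\RR_{\ge0}^V\mid\supp(x)\in\Delta\}.$$
The main proof quotes only the following textbook facts
\cite[Chapters 1 and 2]{RoS}.
\begin{itemize}
\item[(P1)] The link of a point in a polyhedron is well defined up to $\cong$ and
is preserved by PL homeomorphisms.
\item[(P2)] We have $S^a\star S^b\cong S^{a+b+1}$. In a PL $d$-sphere, the link of
a face $\sigma$ is a PL $(d-|\sigma|)$-sphere; in particular every facet has
$d+1$ elements.
\end{itemize}
Near a point $x$ with support $\sigma$, the cone $C(\Delta)$ coincides with
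$\RR^\sigma\times C(\link_\Delta(\sigma))$. So the link of $x$ is
$S^{|\sigma|-1}\star\link_\Delta(\sigma)$, and the link of $0$ is $\Delta$. Thus
(P1) gives:

\begin{lemma}\label{apex}
If a PL homeomorphism of $C(\Delta)$ onto itself sends $0$ to a point with
support $\sigma$, then $\Delta\cong S^{|\sigma|-1}\star\link_\Delta(\sigma)$.
\end{lemma}

\section{Type-A $k$-Triangulations}\label{typea}

Fix $k\ge1$ and label the vertices of a convex $N$-gon cyclically by $\ZZ/N\ZZ$.
A diagonal is a pair $ab$ of distinct vertices. A $(k+1)$-crossing is a set of
$k+1$ diagonals that cross pairwise in the interior of the polygon. Equivalently,
they have $2k+2$ distinct endpoints, and when these are listed in cyclic order,
the $i$th is joined to the $(i+k+1)$st.

Call a diagonal \emph{long} if at least $k$ vertices lie strictly on each side of
it. Only long diagonals occur in $(k+1)$-crossings. Let $\Omega_{N,k}$ be the set
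of long diagonals, and $\Delta^\ast_{N,k}$ the complex of its subsets that contain
no $(k+1)$-crossing. The facets are the $k$-triangulations.

Their size was determined by Nakamigawa \cite{Na} and by Dress, Koolen \&
Moulton \cite{DKM}. The following stronger statement is due to Dress,
Gr\"unewald, Jonsson \& Moulton (see \cite[Theorem 3]{SW}). We reprove it in
Section \ref{induction}.

\begin{theorem}\label{sphereA}
For $N\ge2k+1$, the complex $\Delta^\ast_{N,k}$ is a PL sphere of dimension
$k(N-2k-1)-1$.
\end{theorem}

\section{Main results and type-B $k$-triangulations}\label{typeb}

Let $N=2n$ with $n>k$. A bar denotes the half-turn $a\mapsto\bar a:=a+n$. The
faces of $\D_{n,k}$ are the sets of classes $\{d,\bar d\}$ of diagonals whose
union contains no $(k+1)$-crossing. Its restriction to the classes of long
diagonals is $\D^\ast_{n,k}$. Thus $\D_{n,k}$ is the join of $\D^\ast_{n,k}$ with
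the simplex on the other $kn$ classes, and we may identify
$$C(\D^\ast_{n,k})=\{x\in C(\Delta^\ast_{2n,k})\mid\bar x=x\}.$$
A diagonal with $d=\bar d$ is a diameter.

\begin{theorem}\label{sphereB}
For $1\le k\le n-1$, the complex $\D^\ast_{n,k}$ is a PL sphere of dimension
$k(n-k)-1$.
\end{theorem}

By (P2) this contains Corollary 7 and Theorem 10 of \cite{SW}, with arbitrary
coefficients in place of $\ZZ_2$:

\begin{corollary}
The complex $\D^\ast_{n,k}$ is pure of dimension $k(n-k)-1$. The link of each
face $\sigma$ has the homology of a sphere of dimension $k(n-k)-1-|\sigma|$.
\end{corollary}

Theorem 6 of \cite{SW}, which is the starting point there, now follows by
counting.

\begin{theorem}\label{diameters}
The facets of $\D^\ast_{n,k}$ correspond exactly to the centrally symmetric
facets of $\Delta^\ast_{2n,k}$, and each of them has exactly $k$ diameters.
\end{theorem}

All three theorems rest on the next statement. We write $e_p$ both for the
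diagonal $\{p,p+k+1\}$ and for the corresponding unit vector.

\begin{proposition}\label{slide}
Let $N\ge2k+2$. There are PL homeomorphisms $s_p$ of $C(\Delta^\ast_{N,k})$ onto
itself, one for each vertex $p$, with the following properties.
\begin{itemize}
\item[(i)] If an integer point $x$ vanishes on all diagonals at $p$ and at $p+1$,
then $s_p(x)=x+e_p$.
\item[(ii)] If $N=2n$ and $n\ge k+2$, then $s_{\bar p}s_p$ maps
$C(\D^\ast_{n,k})$ onto itself.
\end{itemize}
\end{proposition}

We know of two earlier proofs in type B. Soll \& Welker count the diameters by
symmetrizing a construction of Jonsson \cite{Jo}. They then take Theorem
\ref{sphereA} as given and apply Smith's fixed point theorem to an equivariant
subdivision. Ceballos, Labb\'e \& Stump \cite[Theorem 2.10]{CLS}, extending
type-A work of Pilaud \& Pocchiola \cite{PP} and Stump \cite{St}, identify
$\D^\ast_{n,k}$ with a subword complex for the Coxeter group $B_{n-k}$. They then
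apply the theorems of Knutson \& Miller \cite{KM}. Their route gives Theorems
\ref{sphereB} and \ref{diameters} and also vertex decomposability, which we do
not reprove. The proof below uses no earlier result on $k$-triangulations, no
Smith theory, and no pseudolines, reduced words or subword complexes.

Several of its ingredients are known. The bracket rule is that of Lascoux \&
Sch\"utzenberger, in the form of the crystal operators on integer matrices of
Danilov \& Koshevoy \cite{DK} and van Leeuwen \cite{vL}. Lemma \ref{commute} is
a polygon version of their theorem that row and column operators commute.
Lemma \ref{free} is a polygon version of the invariance of longest chains
\cite{vL}; closely related arguments for determinantal ideals appear in
\cite{PSY,CHY}. We prove both lemmas in full. Induction by removing a vertex is
used in \cite{Na,Jo,SW}, and Gorsky \cite{Go1,Go2} relates subword complexes to
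one another by suspensions and edge subdivisions. What we believe to be new is to
make the crystal operator invertible, by giving infinite multiplicity to two
diagonals that are not long, and to use it to move the apex of the cone.

Finally we turn to the algebraic results of \cite{SW}. An \emph{arc} is a pair of
integers $(a,b)$ of length $b-a\in\{1,\dots,n\}$, taken up to adding multiples of
$(n,n)$. Each class $\{d,\bar d\}$ is represented by exactly one arc. As in
\cite{SW}, we attach to the arc $(a,b)$ the entry $X_{a+1,b}$ of a generic
$n\times n$ matrix $X$, with indices modulo $n$. Let $\preceq$ be any graded
reverse lexicographic order in which shorter arcs give smaller variables. The
order of \cite[Section 7]{SW} is of this kind, so the following contains their
descriptions of the Stanley-Reisner ideal and of the leading monomials.

\begin{theorem}\label{leading}
The leading monomials of the $(k+1)$-minors of $X$ with respect to $\preceq$
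generate the Stanley-Reisner ideal of $\D_{n,k}$.
\end{theorem}

\section{Proof of Proposition \ref{slide}}\label{construction}

Put $q:=p+1$, $L:=N-2k-1\ge1$, and $w_j:=p+k+1+j$ for $0\le j\le L$. The long
diagonals at $p$ are $pw_0,\dots,pw_{L-1}$, and those at $q$ are
$qw_1,\dots,qw_L$. The diagonal $pw_i$ crosses $qw_j$ if and only if $i<j$.

We first define $s_p$ on integer vectors $x\in\NN^{\Omega_{N,k}}$. Let
$u_j:=x(pw_j)$ and $v_j:=x(qw_j)$, where the two missing values are set to
$v_0=u_L:=\infty$. Form the word of brackets
$$W_p(x):=\cl^{\infty}\op^{u_0}\ \ \cl^{v_1}\op^{u_1}\ \ \cdots\ \
\cl^{v_{L-1}}\op^{u_{L-1}}\ \ \cl^{v_L}\op^{\infty},$$
which is infinite to the left and to the right. We call $\cl^{v_j}\op^{u_j}$ its
$j$th block. Pair the brackets as usual, by repeatedly erasing two adjacent
brackets $\op\,\cl$. No pair encloses an unpaired bracket, and the unpaired
brackets read $\cdots\cl\,\cl\,\op\,\op\cdots$. We define $s_p$ by the rule
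\begin{center}
\emph{reverse the last unpaired $\cl$.}
\end{center}
This bracket is the last $\cl$ of its block, because a $\cl$ directly after it
would be unpaired too. So the new word, with the same division into blocks, is
$W_p(s_p(x))$ for a unique vector $s_p(x)$. If the bracket lies in block $j$, then
$v_j$ drops by one and $u_j$ grows by one, where $\infty\pm1=\infty$.

The reversal does not change the pairs. Hence $s_p$ is a bijection of
$\NN^{\Omega_{N,k}}$, whose inverse reverses the first unpaired $\op$. The
reflection of the polygon that exchanges $p$ and $q$ mirrors the word, so it
conjugates $s_p$ to $s_p^{-1}$.

If $x$ vanishes on all diagonals at $p$ and $q$, then
$W_p(x)=\cl^\infty\op^\infty$ and the reversed bracket lies in block $0$. Since
$pw_0=e_p$, property (i) holds.

\begin{lemma}\label{free}
If $\supp(x)$ contains no $(k+1)$-crossing, then neither does $\supp(s_p(x))$ nor
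$\supp(s_p^{-1}(x))$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $s_p$. Let the reversed bracket lie in block
$j$, and suppose that $K\subseteq\supp(s_p(x))$ is a $(k+1)$-crossing. Then
$pw_j\in K$, and all other members of $K$ lie in $\supp(x)$. We obtain a
contradiction by replacing $pw_j$ with a member of $\supp(x)$.

(Case 1) No diagonal of $K$ ends at $q$. Since $p$ and $q$ are adjacent,
replacing $pw_j$ by $qw_j$ gives a $(k+1)$-crossing. In particular $qw_j$ is long,
and the reversed bracket shows that $x(qw_j)>0$.

(Case 2) Some $qw_l$ belongs to $K$. Then $l>j$. Take a $\cl$ in block $l$ of
$W_p(x)$. It comes after the last unpaired $\cl$, so it is paired, and its partner
also comes after the last unpaired $\cl$. Hence $x(pw_i)>0$ for some $i$ with
$j\le i<l$. Among the endpoints of $K$ the successor of $p$ is $q$, so the
successor of $w_j$ is $w_l$. Therefore replacing $pw_j$ by $pw_i$ gives a
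$(k+1)$-crossing.
\end{proof}

\begin{lemma}\label{commute}
If $N=2n$ and $n\ge k+2$, then $s_p$ and $s_{\bar p}$ commute.
\end{lemma}

\begin{proof}
The only diagonals that enter both $W_p$ and $W_{\bar p}$ are $p\bar p$,
$p\bar q$, $q\bar p$, $q\bar q$. All four are long; let $a,b,c,d$ be the values of
$x$ on them, in this order. They contribute the factor
$\cl^c\op^a\,\cl^d\op^b$ to $W_p(x)$ and the factor $\cl^b\op^a\,\cl^d\op^c$ to
$W_{\bar p}(x)$. Each factor contains exactly $\mu:=\min(a,d)$ pairs. Erasing
these leaves, respectively,
\begin{equation}\label{cores}
\cl^{c+d-\mu}\op^{a+b-\mu}\qquad\text{and}\qquad\cl^{b+d-\mu}\op^{a+c-\mu}.
\end{equation}
Replace the coordinates $a,b,c,d$ by $\mu$ and the four sums $a+b$, $c+d$, $a+c$,
$b+d$. Nothing is lost, since $\mu$ and $a-d=(a+b)-(b+d)$ determine $a$ and $d$.

Let $P$ consist of $a+b$, $c+d$ and the values of $x$ on the remaining diagonals
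at $p,q$. Let $Q$ consist of $a+c$, $b+d$ and the values on the remaining
diagonals at $\bar p,\bar q$. The map $s_p$ preserves the pairs and the lengths of
the blocks of $W_p$, so it fixes $\mu$, $a+c$ and $b+d$. Thus it changes only $P$,
and by (\ref{cores}) the change depends only on $P$ and $\mu$. Likewise
$s_{\bar p}$ changes only $Q$, in a way that depends only on $Q$ and $\mu$. So the
two maps commute.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slide}]
It remains to pass from integer to real vectors. Read $\op$ as a step up and $\cl$
as a step down. The height after the closing brackets of block $j$ is
$z_j:=\sum_{i<j}(u_i-v_{i+1})$, and a $\cl$ is unpaired exactly when it reaches a
new minimum. So the number of unpaired $\cl$ after block $j$ is
$$m_j:=\min(z_0,\dots,z_j)-\min(z_0,\dots,z_L)\quad(0\le j\le L),
\qquad m_{-1}:=\infty.$$
For $t\in\NN$, the power $s_p^t$ reverses the last $t$ unpaired $\cl$. Hence it
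transfers the amount
$$\min(t,m_{j-1})-\min(t,m_j)$$
from $v_j$ to $u_j$, for each $j$. This expression is continuous, piecewise linear
and positively homogeneous in $(t,x)$. Taking $t=1$ extends $s_p$ to a PL map on
real vectors, and homogeneity gives
\begin{equation}\label{scale}
s_p(y/t)=s_p^t(y)/t\qquad\text{for }y\in\NN^{\Omega_{N,k}},\ t=1,2,\dots
\end{equation}
By reflection, $s_p^{-1}$ has a PL extension with the analogous property.

By (\ref{scale}) and Lemma \ref{free}, the two extensions are mutually inverse
bijections of the set of rational points of $C(\Delta^\ast_{N,k})$. The cone is
closed and its rational points are dense in it. So they are mutually inverse PL
homeomorphisms of the cone.

In the situation of (ii), Lemma \ref{commute} extends to the whole cone in the
same way. The half-turn conjugates $s_p$ to $s_{\bar p}$ and $s_{\bar p}$ to
$s_p$, so it commutes with $s_{\bar p}s_p$. Therefore $s_{\bar p}s_p$ maps the
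fixed set $C(\D^\ast_{n,k})$ of the half-turn onto itself.
\end{proof}

\section{Proof of Theorems \ref{sphereA}, \ref{sphereB} and \ref{diameters}}
\label{induction}

Let $E:=\{e_0,\dots,e_{k-1}\}$. These are the diagonals that have a side with
exactly $k$ vertices, one of which is the vertex $k$. They cross pairwise.

\begin{proof}[Proof of Theorem \ref{sphereA}]
For $N=2k+1$ no diagonal is long, and the complex is $S^{-1}$. Let $N\ge2k+2$.
For $0\le i<p\le k-1$ we have
\begin{equation}\label{between}
i<p<p+1<i+k+1,
\end{equation}
so $e_i$ ends neither at $p$ nor at $p+1$. By Proposition \ref{slide}(i),
$$s_{k-1}\cdots s_1s_0(0)=e_0+e_1+\dots+e_{k-1}.$$

We determine the link of $E$. A long diagonal at the vertex $k$ forms a
$(k+1)$-crossing with $E$, so it does not occur in the link. Delete the vertex
$k$. The long diagonals of the resulting $(N-1)$-gon are precisely the long
diagonals of the $N$-gon that avoid $k$ and are not in $E$. Let $F$ be a set of
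them. The members of $E$ are diagonals of the $(N-1)$-gon which are not long
there, so every $(k+1)$-crossing in $F\cup E$ lies in $F$. Hence the link of $E$
is $\Delta^\ast_{N-1,k}$, and Lemma \ref{apex} gives
$$\Delta^\ast_{N,k}\cong S^{k-1}\star\Delta^\ast_{N-1,k}.$$
The theorem follows by induction and (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphereB}]
For $n=k+1$ the long diagonals are the $k+1$ diameters. They cross pairwise, so
the complex is $S^{k-1}$.

Let $n\ge k+2$. By (\ref{between}), for $0\le i<p\le k-1$ no endpoint of $e_i$ or
$\bar e_i$ is congruent to $p$ or $p+1$ modulo $n$. Also, $e_p$ ends neither at
$\bar p$ nor at $\bar p+1$. Apply the homeomorphisms $s_{\bar p}s_p$ of
$C(\D^\ast_{n,k})$ for $p=0,\dots,k-1$ in turn. By Proposition \ref{slide}(i) they
send $0$ to $\sum_{i<k}(e_i+\bar e_i)$. The support $\sigma$ of this point consists
of the $k$ distinct classes $\{e_i,\bar e_i\}$.

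As before, no diagonal at $k$ or $\bar k$ occurs in the link of $\sigma$. Delete
these two vertices, which are not endpoints of members of $E\cup\bar E$. A side of
a diagonal that contained both of them still has at least $n-1\ge k$ vertices. So
the remaining diagonals that cease to be long are exactly those in
$E\cup\bar E$. As before, the link of $\sigma$ is therefore the complex
$\D^\ast_{n-1,k}$ of the remaining $(2n-2)$-gon. Lemma \ref{apex} gives
$$\D^\ast_{n,k}\cong S^{k-1}\star\D^\ast_{n-1,k},$$
and the theorem follows by induction and (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{diameters}]
By Theorem \ref{sphereB}, a facet of $\D^\ast_{n,k}$ has $k(n-k)$ classes. If
$\delta$ of them are diameters, its union $F$ has $2k(n-k)-\delta$ diagonals. By
Theorem \ref{sphereA}, the facets of $\Delta^\ast_{2n,k}$ have $2k(n-k)-k$
diagonals, so $\delta\ge k$. Diameters cross pairwise, so $\delta\le k$. Thus
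$\delta=k$, and $F$ is a facet of $\Delta^\ast_{2n,k}$. Conversely, a symmetric
facet of $\Delta^\ast_{2n,k}$ is maximal among symmetric faces, so it gives a facet
of $\D^\ast_{n,k}$.
\end{proof}

\section{Proof of Theorem \ref{leading}}\label{minors}

Put $r:=k+1$. The rows and columns of an $r$-minor are the residues of $a_i+1$
and of $b_i$ modulo $n$, for strictly increasing integer sequences
$(a_i)_{i\in\ZZ}$ and $(b_i)_{i\in\ZZ}$ with $a_{i+r}=a_i+n$ and $b_{i+r}=b_i+n$.
There is a unique shift of the numbering of the $b_i$ for which
\begin{equation}\label{normal}
b_i\le a_i+n\ \text{ for all }i,\qquad b_{h+1}>a_h+n\ \text{ for some }h.
\end{equation}

\emph{The leading monomial is the product of the $r$ arcs $(a_i,b_i)$.} (This set
is called $N(A,B)$ in \cite{SW}.) The terms of the minor correspond to the
bijections $\pi$ of $\ZZ$ with $\pi(i+r)=\pi(i)+r$ and $0<b_{\pi(i)}-a_i\le n$ for
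all $i$. Suppose $i<j$ and $\pi(i)>\pi(j)$. Then $i\not\equiv j\pmod r$ and
$a_i<a_j<b_{\pi(j)}<b_{\pi(i)}$. Exchanging the right ends of these two nested
arcs gives two arcs longer than the inner one, and hence a larger term. So the
leading term has $\pi(i)=i+\ell$ for a constant $\ell$, and $\ell\le0$ by
(\ref{normal}). If $\ell<0$, then passing to the identity lengthens every arc and
again gives a larger term. Thus $\ell=0$.

\emph{These arcs form a nonface.} By (\ref{normal}),
$$a_{h+1}<\dots<a_{h+r}<b_{h+1}<\dots<b_{h+r}<a_{h+1}+2n,$$
which exhibits an $r$-crossing of the $2n$-gon.

\emph{The classes of every $r$-crossing arise in this way.} Lift its endpoints to
an increasing sequence $(c_i)_{i\in\ZZ}$ with $c_{i+2r}=c_i+2n$, so that its
diagonals are $c_ic_{i+r}$. Put
$$c_i':=c_{i+r}-n,\qquad a_i:=\max(c_i,c_i'),\qquad b_i:=\min(c_i,c_i')+n.$$
Then $(a_i,b_i)$ is the arc representing the class of $c_ic_{i+r}$. Both sequences
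increase strictly, and $b_i\le a_i+n$. Since $c_{i+r}=c_i'+n$ and
$c'_{i+r}=c_i+n$, replacing $i$ by $i+r$ adds $n$ to $a_i$ and $b_i$ and negates
$c_i-c_i'$. So there is an $h$ with $c_h\ge c_h'$ and $c_{h+1}\le c_{h+1}'$. Then
$b_{h+1}=c_{h+1}+n>c_h+n=a_h+n$, and (\ref{normal}) holds. \qed

\medskip

The minors are in fact a Gr\"obner basis for the order of \cite{SW}. That was
conjectured there and follows from the count of facets by Rubey \& Stump
\cite{RuS}; we neither use nor reprove it.

\end{document}
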